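\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Mp}{M_{\rm pl}}
\newcommand{\Mm}{M_{\rm mess}}
\newcommand{\GeV}{{\rm\,GeV}}
\newcommand{\MeV}{{\rm\,MeV}}
\newcommand{\keV}{{\rm\,keV}}

\begin{document}

\title{Affleck-Dine baryogenesis survives thermal inflation\\ if gauge mediation is switched on late}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In gauge-mediated SUSY breaking, the Affleck-Dine mechanism has been found to fail when thermal inflation dilutes the moduli, because the baryon number is locked in stable Q-balls. We remove this obstacle with a model in which the messengers feel SUSY breaking only after thermal inflation ends. A $\bar u\bar d\bar d$ condensate then fragments after it has been diluted, and the Q-balls are small enough to decay before nucleosynthesis. Their charge is bounded in terms of the moduli abundance, so the two requirements no longer compete. For a gravitino mass of $1\MeV$ we obtain the observed baryon asymmetry with a Planck-scale displacement of the modulus. At $200\keV$ a displacement of $0.2\Mp$ is allowed, compared with about $10^{-4}\Mp$ in the earlier $LH_u$ scenario.
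\end{abstract}

\section{Introduction}

Gauge-mediated supersymmetry (SUSY) breaking predicts a light gravitino. String moduli of comparable mass are long-lived, and their oscillations overclose the universe~\cite{moduli}. Thermal inflation~\cite{LS} can dilute them, but it dilutes any earlier baryon asymmetry by the same factor. The Affleck-Dine (AD) mechanism~\cite{AD} was at first thought to be efficient enough to compensate~\cite{dGMM,AK}.

The gauge-mediated potential of a flat direction is logarithmic, however, and the AD condensate breaks up into Q-balls~\cite{KS,KK}. Kasuya, Kawasaki and Takahashi showed that these release too little baryon number~\cite{KKT}. Hayakawa, Kawasaki and Yamada (HKY) strengthened the result~\cite{HKY}. For a gravitino mass of $200\keV$ they found $Y_B\equiv n_B/s\lesssim2\times10^{-23}$, whereas the observed value is $8.7\times10^{-11}$. They also proposed to destroy $LH_u$ Q-balls with a $\mu$-term that appears at the end of thermal inflation. This needs so much vacuum energy that the moduli are regenerated with $\Omega h^2\sim10^8$, unless their displacement is tuned to about $10^{-4}\Mp$.

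One can instead generate the asymmetry after thermal inflation~\cite{SKY}. Choi et al.\ did so in gauge mediation~\cite{Choi}, with a vacuum energy near $10^{24}\GeV^4$, reheating at about $1$\,TeV and a gravitino mass near $100\keV$. For these values a modulus with Planck-scale displacement is regenerated with $\Omega h^2\sim10^5$ (see Eq.~(\ref{TH})). Double thermal inflation has been used for the light modulus of large volume compactifications~\cite{CPS}, and there are non-AD mechanisms at low temperature that use new GeV-scale particles~\cite{EEN}. We know of no viable scenario in gauge mediation in which the asymmetry of a flat direction of the minimal SUSY Standard Model (MSSM) survives the dilution of the moduli.

In this paper we construct one. The negative results~\cite{KKT,HKY} assume that the gauge-mediated potential is always present, so that Q-balls form while the amplitude is still large. We let the transition that ends thermal inflation turn this potential on. By then the amplitude has fallen to about $10^{10}\GeV$, and the Q-ball charge is at most about $10^{21}$--$10^{23}$ instead of $10^{36}$.

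Two ingredients come from earlier work. The use of the end of thermal inflation to change the AD potential is due to HKY. A messenger coupling that vanishes while a singlet is thermally trapped was proposed by Badziak, Dalianis and Lalak to suppress gravitino production~\cite{BDL} (see also~\cite{CH}). What is new here is its use to postpone Q-ball formation, a model in which the mediation is off to the required accuracy, and the resulting consistent cosmology. The analysis is analytic and uses the conventions of HKY.

Sec.~\ref{sec:TI} recalls the moduli abundance and presents the model. Sec.~\ref{sec:AD} follows the AD field up to the decay of the Q-balls. Sec.~\ref{sec:result} combines the constraints, and Sec.~\ref{sec:sum} summarizes the result and its assumptions.

\section{Moduli problem and Thermal inflation}
\label{sec:TI}

\subsection{Moduli problem}

We take the modulus mass and the gravity-mediated mass of the AD field to equal the gravitino mass $m$. The reduced Planck mass is $\Mp\simeq2.4\times10^{18}\GeV$, and a relic has $\Omega h^2=(\rho/s)/(3.6\times10^{-9}\GeV)$.

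Thermal inflation has vacuum energy $V_0$ and Hubble parameter $H_{\rm th}=(V_0/3)^{1/2}/\Mp\ll m$, and it ends at temperature $T_c$. A part $V_X$ of the energy goes into the oscillation of a flaton, which decays at $T_\chi\simeq10\MeV$. The final entropy density, scaled back to the end of thermal inflation, is
\begin{equation}
s_*=\frac{4V_X}{3T_\chi}.
\label{sstar}
\end{equation}
Dividing a conserved density at that time by $s_*$ gives its present ratio to entropy.

There are two populations of moduli~\cite{LS,AK,HKY}. A Hubble-induced term $c_HH^2(\eta-\eta_0)^2/2$, with $c_H\sim1$ and $\eta_0\sim\Mp$, displaces the modulus by $c_H\eta_0H_{\rm th}^2/m^2$ during thermal inflation. Its release gives the thermal inflation moduli,
\begin{equation}
\frac{\rho_{\rm TH}}{s}=\frac{c_H^2V_0^2T_\chi}{24\,m^2\Mp^2V_X}\left(\frac{\eta_0}{\Mp}\right)^2 .
\label{TH}
\end{equation}

The Big-Bang moduli start to oscillate at $H\simeq m$. We consider a primordial inflaton with decay rate $\Gamma_I\ll H_{\rm th}$, a case studied in~\cite{AK}. Then $\rho_{\rm BB}/\rho_I=\eta_0^2/6\Mp^2$, where $\rho_I$ is the inflaton density. The radiation obeys $\dot\rho_r+4H\rho_r=\Gamma_I\rho_I$, so $r=\rho_r/\rho_I$ satisfies $\dot r=\Gamma_I-Hr$. Since $H\geq H_{\rm th}$,
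\begin{equation}
r\leq\Gamma_I/H_{\rm th},
\label{r}
\end{equation}
and equality is approached during thermal inflation. Evaluating $\rho_I=\rho_r/r$ at $T_c$ gives
\begin{equation}
\frac{\rho_{\rm BB}}{s}=\frac{\pi^2g_*T_c^4}{180\,s_*}\,\frac{H_{\rm th}}{\Gamma_I}\left(\frac{\eta_0}{\Mp}\right)^2,
\qquad g_*\simeq200 .
\label{BB}
\end{equation}

\subsection{Model of thermal inflation with a switch for gauge mediation}
\label{sec:model}

The model contains a flaton $X$, a switch field $Y$, messengers $\Psi,\bar\Psi$ in ${\bf 5}+\bar{\bf 5}$, singlets $N,\bar N$, and two pairs of colorless doublets $\xi_i,\bar\xi_i$. The superpotential and the soft terms are
\begin{align}
W={}&(\Mm+N)\Psi\bar\Psi+M_NN\bar N+\frac{\lambda_XX^4+\lambda_YY^4}{4\Mp}\nonumber\\
&+g_XX(\xi_1\bar\xi_1+\xi_2\bar\xi_2)+g_YY\xi_1\bar\xi_2 ,\\
V_{\rm soft}={}&-\tfrac12m_X^2X^2-\tfrac12m_Y^2Y^2-\kappa M_N\bar NY^2+{\rm h.c.}
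\end{align}
The soft terms are holomorphic. They arise from superpotential couplings to the SUSY breaking field, whose scalar component we take to be heavy. We assume that there is no other mediation apart from gravity. The non-renormalization theorem protects the absence of further superpotential terms.\footnote{We do not use the term $\alpha X$ of~\cite{AK,HKY}. Together with $g_XX\xi\bar\xi$ it would give $V\supset|\alpha+g_X\xi\bar\xi|^2$, and hence a negative squared mass $-|g_X\alpha|$ for a $\xi$ scalar at $X=0$.}

To see how the switch works, set $G=M_N\bar N+\Psi\bar\Psi$. The terms containing $\bar N$ are
\begin{equation}
|G|^2-(\kappa M_N\bar NY^2+{\rm h.c.})
=|G-\kappa Y^{*2}|^2-\kappa^2|Y|^4+(\kappa Y^2\Psi\bar\Psi+{\rm h.c.}).
\label{square}
\end{equation}
The heavy field $\bar N$ sets the first term on the right to zero. The messenger scalars therefore have squared masses $\Mm^2\pm|\kappa Y^2|$. Gauge mediation is absent at $Y=0$. At $\langle Y\rangle=M_Y$ it takes its minimal form, with
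\begin{equation}
F_m=\kappa M_Y^2,\qquad \Lambda=F_m/\Mm .
\end{equation}

The potential of $Y$ is $-m_Y^2{\rm Re}\,Y^2-\kappa^2|Y|^4+\lambda_Y^2|Y|^6/\Mp^2$ plus a constant. Minimizing it, we find that it releases the energy $V_Y=(2m_Y^2M_Y^2+F_m^2)/3$. For definiteness we choose $m_YM_Y=F_m/2$. Along the real axis, with $x=Y/M_Y$,
\begin{equation}
V(Y)=\frac{F_m^2}{4}(1-x^2)^2(2+3x^2).
\label{VY}
\end{equation}
The flaton has the same potential without the $\kappa$ term, and $V_X=2m_X^2\langle X\rangle^2/3$. Its scalar and pseudoscalar have masses $2m_X$ and $\sqrt2m_X$, so the decay into $R$-axions discussed in~\cite{AK,HKY} is closed. We choose
\begin{equation}
V_X=V_Y=F_m^2/2,\qquad V_0=F_m^2 .
\label{choice}
\end{equation}
These relations simplify the formulas, and nothing depends on their holding precisely.

We assume that positive Hubble-induced masses place the singlets at the origin. The doublets then give the thermal potential $T^2(g_X^2|X|^2+g_Y^2|Y|^2/2)$. The flaton becomes unstable at $T_c=m_X/g_X$, when $Y$ is still trapped provided that $g_YT_c>\sqrt2m_Y$. As soon as $g_X|X|\gg T$, all the doublets are heavy and the thermal mass of $Y$ disappears. Thus $Y$ rolls together with $X$, in a time much shorter than $H_{\rm th}^{-1}$.

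Two fields are used because $Y$ controls the MSSM soft masses and decays too early to dilute the moduli. The flaton couples to the MSSM only through loops. At fixed $V_X$ its lifetime is set by $m_X$, and we treat $T_\chi$ as a parameter.\footnote{If one real component of $X$ decays early, Eq.~(\ref{sstar}) should contain the energy of the other. A CP-violating soft term mixes the two and makes their lifetimes comparable. We also assume, as usual, small symmetry breaking terms that remove domain walls and let $\xi$ and $\Psi$ decay.}

Our reference parameters are
\begin{gather}
\Lambda=5\times10^5\GeV,\qquad \Mm=3\times10^6\GeV,\qquad M_N=5\Mm,\nonumber\\
m_Y=20\GeV,\qquad g_Y=0.2,\qquad T_c=300\GeV,\qquad T_\chi=10\MeV .
\label{ref}
\end{gather}
This $\Lambda$ meets the Higgs mass bound imposed by HKY. It follows that $F_m=1.5\times10^{12}\GeV^2$, $M_Y=3.8\times10^{10}\GeV$, $\lambda_Y=0.06$, $H_{\rm th}=3.6\times10^{-7}\GeV$ and $s_*=1.5\times10^{26}\GeV^3$.

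The final vacuum is metastable, as in many models of gauge mediation. Along $|\Psi|=|\bar\Psi|=\sigma/2$, minimization over $N$ and $\bar N$ gives
\begin{equation}
V\geq\frac12(\Mm^2-F_m)\sigma^2-\frac{\Mm^2}{4M_N^2}\sigma^4 .
\end{equation}
The bounce action exceeds that of the pure quartic, $8\pi^2M_N^2/3\Mm^2\simeq660$, so the vacuum is long-lived. During the transition the messengers would become tachyonic only at $x^2>\Mm/\Lambda=6$. By Eq.~(\ref{VY}) this requires a local energy density of $250V_Y$. A homogeneous roll from the origin reaches only $x^2=1.55$.

\section{Affleck-Dine baryogenesis and Q-ball}
\label{sec:AD}

\subsection{Affleck-Dine baryogenesis}

Let $\Phi$ be a $\bar u\bar d\bar d$ direction of the first two generations. After the switch, its potential at $|\Phi|\gg\Mm$ contains~\cite{dGMM,HKY}
\begin{equation}
V_{\rm gauge}=M_F^4L^2,\qquad L=\log\frac{|\Phi|^2}{\Mm^2},\qquad M_F^4=\frac{g^2F_m^2}{(4\pi)^4}.
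\end{equation}
We set $g=1$, so that $M_F=9.7\times10^4\GeV$. Group factors omitted in this normalization can raise $V_{\rm gauge}$ by up to an order of magnitude. We include a factor of ten where it works against the scenario.

Before the switch, the part of the potential that conserves baryon number is, below the initial amplitude,
\begin{equation}
V=m^2|\Phi|^2\left(1+K\log\frac{|\Phi|^2}{M_*^2}\right)+(C_T+C_{\rm res})\log|\Phi|^2 .
\label{Voff}
\end{equation}
We estimate the three corrections in turn.

For universal gravity-mediated scalar masses, the leading terms of the renormalization group equations~\cite{MV} give
\begin{equation}
K\simeq\frac{32g_3^4}{(16\pi^2)^2}-\frac{g_3^2}{3\pi^2}\frac{|M_3|^2}{m^2},
\end{equation}
where $M_3$ is the gravity-mediated gluino mass. The first term is about $6\times10^{-4}$. We assume $M_3\lesssim0.1m$, as holds if it arises only at loop level. Then $0\leq K\lesssim10^{-3}$. The same sign is assumed for the delayed type Q-balls of~\cite{KK,HKY}.

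The thermal term is $C_T=c_TT^4$, with $|c_T|\sim\alpha_g^2\lesssim10^{-2}$~\cite{AnD,KK}. At $T_c$ this gives $|C_T|\lesssim8\times10^7\GeV^4$.

The term $C_{\rm res}$ is the gauge mediation that remains at $Y=0$, where the messenger splitting $\kappa Y^2$ still fluctuates. It reaches the messengers through the $\bar N$ propagator, which cuts off momenta above $M_N$. Its mean square is therefore $\kappa^2M_N^4$ times a two-loop factor, $\log^2(\Mp^2/M_N^2)/(16\pi^2)^2<1$. The residual potential is thus smaller than $V_{\rm gauge}$ by at least $(M_N/M_Y)^4=2.6\times10^{-14}$. Near the end of thermal inflation, where $L<18$, its slope is
\begin{equation}
|C_{\rm res}|\lesssim10\times2LM_F^4\left(\frac{M_N}{M_Y}\right)^4\simeq8\times10^8\GeV^4 .
\end{equation}
Other residual effects are smaller.\footnote{The supergravity splitting $m\Mm$ gives a fraction $(m/\Lambda)^2<10^{-17}$ of $V_{\rm gauge}$. The holomorphic masses of $X$ and $Y$ give loop factors times $m_{X,Y}^4$. The trilinear $\kappa M_N$ enters the running squark masses at four loops, through $Y$, $\xi$ and hypercharge, and shifts $K$ by $\lesssim10^{-4}$.}

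The AD field therefore starts to rotate at $H\simeq m$, together with the modulus. Let its amplitude be $|\Phi|=\phi_{\rm osc}$. The $A$-term is of order $m$, so the charge density is $n_\Phi=\epsilon\rho_\Phi/m$ with $\epsilon\leq1$ of order unity~\cite{AD,KK}. Each quantum carries baryon number of magnitude $1/3$, and $\rho_\Phi/\rho_{\rm BB}=2\phi_{\rm osc}^2/\eta_0^2$. If all the charge is eventually released,
\begin{align}
Y_B&=\frac{2\epsilon}{3m}\left(\frac{\phi_{\rm osc}}{\eta_0}\right)^2\frac{\rho_{\rm BB}}{s}\nonumber\\
&\simeq8.6\times10^{-11}\left(\frac{\epsilon}{0.5}\right)\left(\frac{\Omega_{\rm BB}h^2}{0.02}\right)
\left(\frac{1\MeV}{m}\right)\left(\frac{\phi_{\rm osc}}{0.06\,\eta_0}\right)^2 .
\label{YB}
\end{align}
This is the efficiency noticed in~\cite{dGMM}. As in~\cite{HKY}, the large amplitude requires a weakly lifted direction. For example, $W=\Phi^{18}/\Mp^{15}$ gives $\phi_{\rm osc}\sim(m\Mp^{15})^{1/16}\simeq0.05\Mp$. It remains to show that the charge is released.

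\subsection{Absence of Q-balls before the switch}

We first check that the corrections in Eq.~(\ref{Voff}) do not fragment the condensate. To cover elliptic orbits, write
\begin{equation}
\Phi=\frac{\psi_+e^{-imt}+\psi_-^*e^{imt}}{\sqrt{2m}},\qquad n_\pm=|\psi_\pm|^2,\qquad
q\equiv\frac{n_-}{n_+}=\frac{1-\epsilon}{1+\epsilon}.
\end{equation}
Then $2m|\Phi|^2=n_+|1+\sqrt q\,e^{i\theta}|^2$, where $\theta$ varies rapidly. The function $\log|1+\sqrt q\,e^{i\theta}|^2$ has zero mean and first harmonic $2\sqrt q\cos\theta$. Averaging Eq.~(\ref{Voff}) over $\theta$ and dropping terms linear in $n_\pm$, we obtain
\begin{equation}
U=\frac{Km}{2}(n_++n_-)\log n_++C\log n_+,\qquad C=C_T+C_{\rm res}.
\end{equation}

Apart from the expansion, the fields obey $i\dot\psi_j=-\nabla^2\psi_j/2m+(\partial U/\partial n_j)\psi_j$. Perturbations of physical momentum $k$ have frequencies $\nu$ given by
\begin{equation}
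\nu^2=e_k(e_k+2\lambda),\qquad e_k=k^2/2m,
\end{equation}
where $\lambda$ is an eigenvalue of
\begin{equation}
\sqrt{n_in_j}\,\frac{\partial^2U}{\partial n_i\partial n_j}
=\frac{Km}{2}\begin{pmatrix}1-q&\sqrt q\\ \sqrt q&0\end{pmatrix}
-\frac{C}{n_+}\begin{pmatrix}1&0\\0&0\end{pmatrix}.
\end{equation}
The first matrix on the right has eigenvalues $1$ and $-q$. Hence, for $K\geq0$,
\begin{equation}
\lambda\geq-\gamma,\qquad \gamma=\frac{qKm}{2}+\frac{|C_T|+|C_{\rm res}|}{n_+}.
\end{equation}
The ratio $C_T/n_+$ is proportional to $r$, which is bounded by Eq.~(\ref{r}), and $|C_{\rm res}|/n_+$ grows as the universe expands. It is therefore enough to evaluate $\gamma$ at $T_c$.

A mode grows only while $e_k<2\gamma$, and $\dot e_k=-2He_k$. Its integrated growth rate is at most
\begin{equation}
{\cal N}=\int_0^{2\gamma}\frac{de}{2H_{\rm th}e}\sqrt{e(2\gamma-e)}=\frac{\pi\gamma}{2H_{\rm th}} .
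\label{N}
\end{equation}
At $T_c$ we have $n_+=3(1+\epsilon)Y_Bs_*/2\epsilon=5.9\times10^{16}\GeV^3$ for $\epsilon=0.5$. With $K=10^{-3}$, Eq.~(\ref{N}) gives ${\cal N}=0.8$ for $m=1\MeV$ and ${\cal N}=0.2$ for $m=200\keV$.

Gravity also amplifies perturbations until thermal inflation begins. The density contrast is $\frac23(k/H)^2\varphi_N$ up to the Jeans scale $k^2=\sqrt6\,mH$. For a Newtonian potential of the size seen on large scales, $\varphi_N\simeq3\times10^{-5}$, it reaches at most about $0.1$. A further factor $e^{\cal N}$ leaves it below unity. The condensate thus reaches the end of thermal inflation unfragmented.

\subsection{Q-ball}

At the switch $|\Phi|\leq\phi_c$, where $m^2\phi_c^2=\rho_\Phi$. Charge conservation, $\epsilon\rho_\Phi/3m=Y_Bs_*$, gives
\begin{equation}
\phi_c^2=\frac{4Y_BV_X}{\epsilon\,mT_\chi}.
\label{phic}
\end{equation}
The initial amplitude has dropped out, and $\phi_c$ is about $10^{10}\GeV$. At this amplitude the operators that violate baryon number are negligible.

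The condensate does not obstruct the transition. Since $V_{\rm gauge}\propto\kappa^2|Y|^4$, it only changes the negative quartic term in Eq.~(\ref{square}) by the fraction $L^2/(4\pi)^4\simeq0.01$, or $0.1$ with the factor of ten. This is the essential difference from the $LH_u$ scenario. There the vacuum energy has to supply $\mu^2|\Phi|^2$ inside a Q-ball with $|\Phi|\simeq4\times10^{13}\GeV$, which forces $V_0\gtrsim10^{32}\GeV^4$~\cite{HKY}.

After the switch, $\Phi$ oscillates almost radially with a frequency of order
\begin{equation}
\omega_c=\sqrt{2L}\,M_F^2/\phi_c ,
\end{equation}
which is a few GeV, and it fragments into Q-balls of both signs. The lattice formula used by HKY is $Q=\beta(\phi_c/M_F)^4$ with $\beta\leq6\times10^{-4}$~\cite{KK}. Those simulations start at $H\sim\omega_c$, so the amplitude redshifts before fragmentation. Here $H\ll\omega_c$, and the formula may underestimate $Q$.

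We therefore use a more conservative estimate that allows no redshift. For a circular orbit in a logarithmic potential, the fastest growing mode has $k=\sqrt3\,\omega_c/2$. For a radial orbit $k$ is about twice as large~\cite{KK}. We take the longer wavelength and the circular-orbit density $2\omega_c\phi_c^2$, and put all the quanta in one cubic wavelength into a single Q-ball:
\begin{equation}
Q\lesssim2\omega_c\phi_c^2\left(\frac{4\pi}{\sqrt3\,\omega_c}\right)^3\simeq\frac{380}{L}\left(\frac{\phi_c}{M_F}\right)^4 .
\label{Q}
\end{equation}
This is about $4\times10^4$ times the lattice value. The oscillation of $Y$ can also excite modes of $\Phi$ with $k\gtrsim m_Y$. By energy conservation, one cubic wavelength holds at most $(2\pi)^3V_Y/m_Y^4\simeq2\times10^{21}$ such quanta, which is no larger in order of magnitude.

For the decay we use the results of~\cite{KKY}. The energy per added quantum, the radius and the emission rate into quarks are
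\begin{equation}
\omega_Q=\sqrt2\,\pi\zeta M_FQ^{-1/4},\qquad R=\frac{\pi}{\omega_Q},\qquad
\left|\frac{dQ}{dt}\right|\simeq N_q\frac{\omega_Q^3}{12\pi^2}\,4\pi R^2,
\end{equation}
with $\zeta\simeq2.5$ and $N_q=18$. The decay is open if $\omega_Q$ exceeds a third of the nucleon mass. Integrating the rate gives the lifetime
\begin{equation}
\tau_Q=\frac{12\,Q}{5\pi N_q\omega_Q}.
\end{equation}
We require it to be shorter than the flaton lifetime, $(90/\pi^2g_*)^{1/2}\Mp/T_\chi^2\simeq0.015$\,s with $g_*=10.75$. This means
\begin{equation}
Q<Q_{\rm max}\simeq6.5\times10^{23}\left(\frac{M_F}{10^5\GeV}\right)^{4/5}\left(\frac{T_\chi}{10\MeV}\right)^{-8/5}.
\label{Qmax}
\end{equation}
At $Q_{\rm max}$ we have $\omega_Q\simeq1.2\GeV$, so the decay is open. The baryons and antibaryons annihilate before nucleosynthesis and leave the net number of Eq.~(\ref{YB}). Any charge emitted above the electroweak temperature is reduced by sphalerons only by a factor of about three, because $B-L$ is conserved.

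\section{Moduli problem and Baryon asymmetry with postponed Q-ball formation}
\label{sec:result}

We now combine the constraints. With Eq.~(\ref{choice}), Eq.~(\ref{TH}) becomes $\rho_{\rm TH}/s=c_H^2\eta_0^2F_m^2T_\chi/12m^2\Mp^4$, or
\begin{equation}
\Omega_{\rm TH}h^2\simeq0.088\left(\frac{c_H\eta_0}{\Mp}\right)^2\left(\frac{F_m}{1.5\times10^{12}\GeV^2}\right)^2
\left(\frac{1\MeV}{m}\right)^2\left(\frac{T_\chi}{10\MeV}\right).
\label{OTH}
\end{equation}
Eq.~(\ref{phic}) gives $(\phi_c/M_F)^4=(4\pi)^4(2Y_BF_m/\epsilon mT_\chi)^2$. Both expressions depend on SUSY breaking only through $F_m/m$. Eliminating this ratio, we find
\begin{equation}
\left(\frac{\phi_c}{M_F}\right)^4=48(4\pi)^4\,\frac{Y_B^2\Mp^2}{\epsilon^2T_\chi^3}
\left(\frac{\Mp}{c_H\eta_0}\right)^2\frac{\rho_{\rm TH}}{s}.
\end{equation}
For the observed $Y_B$ and $L\simeq17$, Eq.~(\ref{Q}) then reads
\begin{equation}
Q\lesssim1.7\times10^{21}\left(\frac{\Omega_{\rm TH}h^2}{0.1}\right)\left(\frac{0.5}{\epsilon}\right)^2
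\left(\frac{\Mp}{c_H\eta_0}\right)^2\left(\frac{10\MeV}{T_\chi}\right)^3 .
\label{main}
\end{equation}
This is our main result. Up to the logarithm, it is independent of the gravitino and messenger masses. Compare it with Eq.~(\ref{Qmax}) for $T_\chi=10\MeV$ and the allowed range $M_F\gtrsim4\times10^4\GeV$~\cite{HKY}. \emph{If the moduli do not exceed the dark matter density, the Q-balls decay in time, provided that $\epsilon c_H\eta_0\gtrsim0.04\Mp$.} In the $LH_u$ scenario the release of the charge bounds $V_0$ from below, in conflict with the moduli. Here both conditions bound it from above.

Table~\ref{tab} gives two examples. In both we take $\Gamma_I=3\times10^{-12}\GeV$, which corresponds to a nominal reheating temperature of about $1$\,TeV. Eq.~(\ref{BB}) then gives $\Omega_{\rm BB}h^2=0.02$.

\begin{table}[t]
\centering
\begin{tabular}{l|cc}
$m$ & $1\MeV$ & $200\keV$\\ \hline
$\phi_{\rm osc}/\Mp$ & $0.060$ & $0.027$\\
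growth exponent ${\cal N}$ & $0.8$ & $0.2$\\
$\phi_c$ [GeV] & $8.8\times10^9$ & $2.0\times10^{10}$\\
$Q$ from the lattice formula & $4\times10^{16}$ & $1\times10^{18}$\\
$Q$ from Eq.~(\ref{Q}) & $1.6\times10^{21}$ & $3.7\times10^{22}$\\
$Q_{\rm max}$ & $6.4\times10^{23}$ & $6.4\times10^{23}$\\
$\omega_Q$ [GeV] & $5.4$ & $2.5$\\
$\tau_Q$ [s] & $8\times10^{-6}$ & $4\times10^{-4}$\\ \hline
$\Omega_{\rm TH}h^2$, this work & $0.088\,c_H^2$ & $2.2\,c_H^2$\\
$\Omega_{\rm TH}h^2$, $LH_u$ scenario~\cite{HKY} & $3\times10^6c_H^2$ & $8\times10^7c_H^2$
\end{tabular}
\caption{Solutions with $Y_B=8.7\times10^{-11}$ for the parameters of Eq.~(\ref{ref}), $\epsilon=0.5$ and $\eta_0=\Mp$. The values of $\omega_Q$ and $\tau_Q$ use the larger estimate of $Q$.}
\label{tab}
\end{table}

For $m=1\MeV$ and $c_H=1$ the total moduli density is $\Omega h^2\simeq0.11$. No tuning of the displacement is needed, and the modulus can be the dark matter. For $m=200\keV$ we need $c_H\eta_0\lesssim0.2\Mp$. At either mass the regenerated moduli are about $4\times10^7$ times less abundant than in the $LH_u$ scenario.

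Finally, we check the relics of the switch. The scalar, pseudoscalar and fermion in $Y$ have masses $\sqrt{20}\,m_Y$, $m_a=\sqrt2\,m_Y$ and $m_f=3\sqrt3\,m_Y$. The scalar decays into two pseudoscalars at a rate of order $10^{-18}\GeV$, and faster still through its mixing with the Higgs boson. Since the gluino mass is proportional to $Y^2$, the pseudoscalar decays into gluons at the rate
\begin{equation}
\Gamma_a=\frac{9\alpha_s^2m_a^3}{16\pi^3M_Y^2}\simeq6\times10^{-21}\GeV .
\end{equation}
Both decay well before the flaton. The fermion decays into the pseudoscalar and a gravitino at a rate of about $m_f^5/96\pi m^2\Mp^2$, so its lifetime is about $0.1$\,s or less. Even if all of $V_Y$ thermalized at once, the temperature would be only $3.5\times10^5\GeV$. A fermion brought into equilibrium at that temperature has $n/s_*\simeq5\times10^{-11}$. This is harmless for the $Y$ fermion and gives $\Omega h^2\lesssim2\times10^{-5}$ for the gravitino.

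\section{Summary and Discussions}
\label{sec:sum}

We have constructed a model of gauge mediation in which thermal inflation solves the moduli problem and an MSSM flat direction supplies the observed baryon asymmetry. The messengers are supersymmetric until thermal inflation ends, so the AD condensate is diluted before it fragments. The amplitude at fragmentation is fixed by Eq.~(\ref{phic}). By Eq.~(\ref{main}), an acceptable moduli abundance then implies Q-balls that decay before nucleosynthesis. The incompatibility found in~\cite{KKT,HKY} therefore depends on gauge mediation being present at all times.

The result has the status of an analytic estimate, as do those earlier results. We have not solved the nonlinear evolution after the transition. Following HKY, we assume that the flaton behaves as matter until it decays. Eq.~(\ref{Q}) rests on the linear instability and omits later mergers of Q-balls. For $m=1\MeV$ the scenario would fail if most of the charge ended up in Q-balls 400 times larger than that estimate, or $10^7$ times larger than the lattice formula gives. For $m=200\keV$ these factors are $17$ and $6\times10^5$. A simulation with $H\ll\omega_c$ would test this step.

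The model also has a cost. It adds singlets to the messenger sector, and we have used a long-lived inflaton and small gravity-mediated gaugino masses. In addition, present searches for photon lines~\cite{Calore} are stronger than the X-ray limits used by HKY. A modulus that is the dark matter at either mass in Table~\ref{tab} needs a photon coupling roughly one to three orders of magnitude below $1/\Mp$, and we have assumed this. Such a suppression does not rescue the $LH_u$ scenario~\cite{HKY}. A modulus light enough to allow an unsuppressed coupling is overproduced in our model, because the Higgs mass bounds $F_m$ from below in Eq.~(\ref{OTH}). That case remains open.

\end{document}
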